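# Optimal path-space rate and sharp moment conditions for the split-step simulation of particle systems with superlinear drift and interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the split-step Euler method of Chen and dos Reis for particle systems with a Lipschitz diffusion and with a confinement and a convolution kernel that are one-sided Lipschitz and of polynomial growth. We prove that it converges in path space with the optimal order $1/2$, in every $L^p$ with $p\ge2$ and uniformly in the number of particles. We also prove maximal moment bounds. This settles two problems left open by those authors.

We then determine how many moments of the initial law the order $1/2$ requires. The answer is exact for the error averaged over the particles, and for the path-space error of one particle once the number of particles exceeds an explicit power of the number of steps. For cubic forces and the mean-square error, four moments are necessary and sufficient.

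## 1 Introduction

Swarms, networks of neurons and granular flows are often modelled by many diffusing particles that interact through their empirical measure. We consider the system $X=(X^1,\dots,X^N)$ in $(\mathbb R^d)^N$ given by

$$
dX^i_t=\big(V_i(X_t)+b(t,X^i_t,\mu^{X_t})\big)dt+\sigma(t,X^i_t,\mu^{X_t})\,dW^i_t, \tag{1.1}
$$

$$
V_i(x)=u(x^i,\mu^x)+\frac1N\sum_{j=1}^Nf(x^i-x^j),\qquad \mu^x=\frac1N\sum_{j=1}^N\delta_{x^j}.
$$

The $W^i$ are independent Brownian motions, and the $X^i_0$ are i.i.d. and independent of them. The limit as $N\to\infty$ is the McKean–Vlasov equation

$$
d\bar X_t=\big(u(\bar X_t,\mu_t)+(f*\mu_t)(\bar X_t)+b(t,\bar X_t,\mu_t)\big)dt+\sigma(t,\bar X_t,\mu_t)\,dW_t,\qquad \mu_t=\mathrm{Law}(\bar X_t). \tag{1.2}
$$

The maps $b,\sigma$ are Lipschitz, while $u,f$ are one-sided Lipschitz and may grow like $|x|^{q+1}$.

*Schemes for superlinear kernels.* The split-step method (SSM) for ordinary SDEs goes back to Higham, Mao and Stuart [8]. Beyn, Isaak and Kruse [2] obtained mean-square order $1/2$ from $4q+2$ moments, in a setting that also allows superlinear diffusions. Applied to (1.1), such results give constants that depend on $N$.

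Chen and dos Reis [4] obtained bounds independent of $N$. If the initial law has $m$ moments, they showed that the SSM $\hat X$ with step $h$ satisfies

$$
\sup_t\mathbb E|X^i_t-\hat X^i_t|^2\le Ch\quad\text{if } m\ge4q+4,
$$

$$
\mathbb E\sup_t|X^i_t-\hat X^i_t|^2\le Ch^{1-\varepsilon}\quad\text{if also } m\ge 2+q+q/\varepsilon .
$$

They asked whether $\varepsilon=0$ is possible, and whether the moments of the scheme can be bounded with the supremum inside the expectation.

Chen, dos Reis and Stockinger [5] extended the first estimate to superlinear diffusions. Soni, Neelima, Kumar and dos Reis [11] proved strong $L^p$-order $1/2$ for a tamed scheme, and a dimension-free $L^2$ propagation of chaos. They allow more general kernels and superlinear diffusions, which we do not treat. We know of no earlier answer to the two questions. Nor do we know of a result identifying the moments that order $1/2$ requires, even for $N=1$.

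**Our contribution.** We answer both questions positively, for all $p\ge2$ and under the assumptions of [4] on the coefficients and the step. Throughout, put

$$
\gamma=\max\Big\{\frac q2,\frac q{q+1}\Big\}.
$$

The error averaged over the particles has $L^p$-order $1/2$ exactly when $m\ge p(1+\gamma)$. For $N\ge h^{-1/\min(1,\gamma)}$, the path-space error of one particle has $L^p$-order $1/2$ exactly when $m\ge m_*$, where

$$
m_*=p\max\{q,1+\gamma\}=
\begin{cases}
p\,(2q+1)/(q+1), & 0<q\le1,\\
p\,(1+q/2), & 1\le q\le2,\\
p\,q, & q\ge2.
\end{cases} \tag{1.3}
$$

Necessity is meant in the worst case over the class of coefficients. At most $2\gamma$ further moments remove the restriction on $N$. For cubic forces and $p=2$, we obtain the optimal path-space rate from four moments if $N\ge1/h$, and from six moments for every $N$. The suboptimal rate in [4] uses at least twelve.

The loss of $\varepsilon$ is avoided by estimating the error in two stages. Monotonicity of the whole system controls the averaged error. That error then enters the equation of a single particle as a known forcing, so no unbounded coefficient appears in Grönwall's lemma.

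The sharp exponents come from bounding the square of a force by the energy it dissipates (Lemma 4.2). The lemma starts from a classical inequality for monotone maps, used for SDEs by Cépa [3]. Our use of particle differences for moment bounds follows [1, 4]. Our splitting of the local error follows Nochetto, Savaré and Verdi [9] and Eisenmann, Kovács, Kruse and Larsson [6].

**Organisation of the paper.** Section 2 gives the framework and the results. Section 3 contains the examples that prove sharpness. The upper bounds are proved in Section 4, and Appendix A passes to equation (1.2).

## 2 The split-step method and its convergence

### 2.1 Notation

We write $\operatorname{av}_j=\frac1N\sum_{j=1}^N$. Restricted averages such as $\operatorname{av}_{j\ne i}$ keep the factor $1/N$. For $x\in(\mathbb R^d)^N$, set $\|x\|^2=\operatorname{av}_j|x^j|^2$. The quadratic Wasserstein distance then satisfies $W_2(\mu^x,\mu^y)\le\|x-y\|$. Matrices carry the Frobenius norm.

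A constant $C$ may depend on $T,p,m$, on the constants of Assumption 2.1 and on an upper bound for $\mathbb E|X_0^1|^m$. It never depends on $h$ or $N$.

### 2.2 Framework

The following is Assumption 2.1 of [4], with some constants merged.

**Assumption 2.1.** There are $q>0$, $L\ge1$, $L_u,L_f\in\mathbb R$ and $L_{\tilde u}\ge0$ such that, for all values of the arguments:

1. For $\psi\in\{b,\sigma\}$, we have $|\psi(0,0,\delta_0)|\le L$ and
$$|\psi(t,x,\mu)-\psi(s,y,\nu)|\le L\big(|t-s|^{1/2}+|x-y|+W_2(\mu,\nu)\big).$$
2. For $(g,L_g)=(u(\cdot,\mu),L_u)$ and for $(g,L_g)=(f,L_f)$,
$$\langle x-y,g(x)-g(y)\rangle\le L_g|x-y|^2,\qquad |g(x)-g(y)|\le L(1+|x|+|y|)^q|x-y|.$$
3. The kernel $f$ is odd, $|u(0,\delta_0)|\le L$, and $|u(x,\mu)-u(x,\nu)|^2\le L_{\tilde u}W_2(\mu,\nu)^2$.

**Remark 2.2 (Monotonicity of the system).** Let $\zeta=\max\{2(L_f+L_u),\,4L_f^++2L_u+2L_{\tilde u}+1,\,0\}$. As observed in [4],

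$$
\langle x^i-x^j,V_i(x)-V_j(x)\rangle\le\tfrac\zeta2|x^i-x^j|^2, \tag{2.1}
$$

$$
\operatorname{av}_i\langle x^i-y^i,V_i(x)-V_i(y)\rangle\le\tfrac\zeta2\|x-y\|^2 . \tag{2.2}
$$

The first inequality holds because both particles see the same measure. The second follows by symmetrising the double sum, since $f$ is odd. Thus (1.1) has locally Lipschitz, monotone coefficients and a unique global strong solution.

### 2.3 The scheme and the main results

**Definition 2.3 (The SSM of [4]).** Let $h=T/M<\min\{1,1/\zeta\}$ and $t_n=nh$. Set $\hat X_0=X_0$. Given $\hat X_{t_n}$, solve

$$
Y_{t_n}=\hat X_{t_n}+hV(Y_{t_n}).
$$

The solution exists and is unique by (2.2); see [4, Lemma 4.2]. For $s\in[t_n,t_{n+1})$, put $Y_s=Y_{t_n}$ and define the continuous process $\hat X$ by

$$
d\hat X^i_s=\big(V_i(Y_s)+b(t_n,Y^i_s,\mu^{Y_s})\big)ds+\sigma(t_n,Y^i_s,\mu^{Y_s})\,dW^i_s .
$$

In the next three theorems, Assumption 2.1 holds, $m\ge p\ge2$ and $\mathbb E|X^1_0|^m<\infty$. We write $\Delta=X-\hat X$.

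**Theorem 2.4 (Averaged error).** *If $m\ge p(1+\gamma)$, then*

$$
\mathbb E\sup_{t\le T}\|\Delta_t\|^p\le Ch^{p/2}.
$$

*In particular, $\sup_i\sup_t\mathbb E|\Delta^i_t|^2\le Ch$ whenever $m\ge2+2\gamma$.*

**Theorem 2.5 (Maximal moment bounds).** *For every $i$,*

$$
\mathbb E\sup_{t\le T}\big(|X^i_t|^p+|\hat X^i_t|^p\big)\le C\big(1+\mathbb E|X^1_0|^p\big),
$$

*with $C$ independent of the initial law.*

**Theorem 2.6 (Path-space error).**

*(i) If $m\ge\max\{pq,\ p(1+\gamma)+2\gamma\}$, then*

$$
\sup_i\mathbb E\sup_{t\le T}|\Delta^i_t|^p\le Ch^{p/2}.
$$

*(ii) If $m\ge m_*$, then*

$$
\sup_i\mathbb E\sup_{t\le T}|\Delta^i_t|^p\le C\big(h+N^{-\min(1,\gamma)}\big)^{p/2}.
$$

For $p=2$, the condition in (i) holds as soon as $m\ge\max\{2q+2,4\}$. Hence [4, Theorem 2.11] holds with $\varepsilon=0$.

**Theorem 2.7 (Sharpness).** *Let $T=1$, $d\ge3$, $q>0$ and $m\ge p\ge2$. The examples below have $\mathbb E|X_0^1|^m\le1$ and satisfy Assumption 2.1 with constants depending only on $q$.*

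*(a) For every large $M$ there is an example without interaction for which, for all $N$,*

$$
\max_n\mathbb E|\Delta^1_{t_n}|^p\ge c\,h^{(m-p)/(2\gamma)},\qquad c=c(p,q,m)>0 .
$$

*(b) Suppose $m<pq$. For every integer $K\ge1$ and every sufficiently large even $M$, there is an example with*

$$
\liminf_{N\to\infty}\mathbb E\sup_{t\le1}|\Delta^1_t|^p\ge16^{-p}K\,h^{p/2}.
$$

With constants as in Section 2.1, Theorem 2.4 therefore fails for $m<p(1+\gamma)$, and Theorem 2.6(ii) fails for $m<m_*$.

Finally, we consider (1.2). If $m>2(q+1)$, it has a unique solution, and $\mathbb E\sup_t|\bar X_t|^m\le C$; see [1, Theorem 3.5], as restated in [4, Theorem 2.3]. Let $\bar X^i$ be the solution with data $(X_0^i,W^i)$, and let $\bar\mu^N_t$ be the empirical measure of the $\bar X^i_t$.

**Corollary 2.8 (Total error).** *Let $p\ge2$ and $m\ge p(2q+1)$. Then*

$$
\Big\|\sup_{t\le T}|\bar X^i_t-\hat X^i_t|\Big\|_{L^p}\le C\Big(h^{1/2}+N^{-1/2}+\sup_{t\le T}\|W_2(\bar\mu^N_t,\mu_t)\|_{L^{m/(q+1)}}\Big).
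$$

*The last term can be omitted if $u,b,\sigma$ do not depend on the measure.*

That last term involves only independent samples, and rates for it are given in [7].

## 3 Examples: proof of Theorem 2.7

Each example extends to higher dimensions by adding coordinates with zero coefficients. In the first two, $f=b=\sigma=0$ and $u(0)=0$. The initial value has modulus $R\ge1$ with probability $R^{-m}$, and is zero otherwise. To prove (a), it suffices to find an error of size $cR$ with $R$ comparable to $h^{-1/(2\gamma)}$.

### 3.1 Example: fast contraction ($q\ge1$)

On $\mathbb R$, take $u(x)=-x|x|^q$ and start from $R=h^{-1/q}$. By scaling, $X_h=R\phi(1)$ and $\hat X_h=Ry$, where

$$
\phi'=-\phi^{q+1},\qquad \phi(0)=1,\qquad y+y^{q+1}=1.
$$

Since $\phi$ is strictly decreasing, $\phi(1)+\phi(1)^{q+1}<1$. So $y-\phi(1)$ is a positive constant depending only on $q$.

### 3.2 Example: fast rotation ($q\le1$)

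Identify $\mathbb R^2$ with $\mathbb C$. Put $r=h^{-1/(2q)}$, $R=4r^{q+1}=4h^{-1/(2\gamma)}$, and

$$
u(x)=\mathrm i\min(|x|,r)^q\,x-\min(|x|,r)^{q+1}\,x/|x| .
$$

In the polar frame, the Jacobians for $|x|<r$ and $|x|>r$ are respectively

$$
|x|^q\begin{pmatrix}-(q+1)&-1\\ q+1&-1\end{pmatrix},\qquad
\begin{pmatrix}0&-r^q\\ r^q&-r^{q+1}/|x|\end{pmatrix}.
$$

Both have a negative semidefinite symmetric part and norm at most $4|x|^q$. So Assumption 2.1 holds.

The exact solution from $R$ satisfies $|X_t|=R-r^{q+1}t$, so $|X_1|=3R/4$. An implicit step $y=x+hu(y)$ never increases the modulus. If $|y|\ge r$, then

$$
|x|^2\ge(1+h^2r^{2q})|y|^2=(1+h)|y|^2.
$$

As $(1+h)^M\ge2$, we get $|\hat X_1|\le\max\{r,R/\sqrt2\}=R/\sqrt2$. Hence $|\Delta_1|\ge R/25$, which completes (a).

### 3.3 Example: an error that visits many particles ($m<pq$)

Write $x=(w,z)\in\mathbb C\times\mathbb R$ and take $\sigma=0$. Fix $K$ and put

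$$
\epsilon=R^{-m}/K,\qquad \epsilon_0=1-K\epsilon,\qquad \Phi=\epsilon^{-1/p},\qquad \tau_k=\tfrac12+\tfrac{k-1}{2K}.
$$

Since $m<pq$, we can fix $R\ge2$ so large that $5K\Phi\le R^q$. Note that $\epsilon_0\ge1/2$. The initial law gives mass $\epsilon_0$ to the origin (group $0$) and mass $\epsilon$ to each point $(0,R-\tau_k)$ (group $k$, for $1\le k\le K$).

*The coefficients.* Choose a smooth $\varphi\ge0$ supported in $(0,\frac1{2K})$, with maximum $\Phi$ and $|\varphi'|\le5K\Phi$. Set $\omega(z)=\varphi'(|z|-R)$, so that $|\omega(z)|\le|z|^q$.

Choose $\delta>0$ with $\delta(\sup|\omega|+\sup|\omega'|)\le1$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, supported in $[0,\delta]$, and such that $s|\chi'(s)|\le\delta$. Such a function exists because $\int_0^\delta ds/s=\infty$. Define

$$
f(w,z)=\big(\mathrm i\,\omega(z)\chi(|w|)\,w,\ 0\big),\qquad u=-\epsilon_0f .
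$$

The map $f$ is odd. Its Jacobian is a skew-symmetric matrix of operator norm at most $|z|^q$, plus a matrix of operator norm at most $1$. Thus $f$ and $u$ are admissible, with $L_f=L_u=1$. Let

$$
b(t,w,z)=\Big(\sqrt h\,\sin^2(\pi t/h)\,\mathbf 1_{\{t\le1/2\}}(1-|z|)^+,\ \min(1,|z|)\Big).
$$

For even $M$, its Lipschitz constant in space and its $1/2$-Hölder constant in time are at most $2$.

*The scheme.* The map $V$ vanishes when all $w$-coordinates vanish, and the first component of $b$ vanishes on the grid. So the $w$-coordinates of $\hat X$ stay zero.

*The exact solution.* Particles of one group move together. The group positions solve an ODE whose parameters are the empirical frequencies of the groups. We first replace these frequencies by their limits $\epsilon_0$ and $\epsilon$.

Group $0$ stays at $z=0$, and group $k$ is at $z=R+t-\tau_k$. There is no interaction before time $1/2$. At that time $w_0=\sqrt h/4$ and $w_k=0$ for $k\ge1$. During $[\tau_k,\tau_{k+1}]$, only groups $0$ and $k$ interact. While $\chi=1$ at the relevant arguments,

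$$
\frac d{dt}\binom{w_0}{w_k}=\mathrm i\,\varphi'(t-\tau_k)\,\mathsf A\binom{w_0}{w_k},\qquad
\mathsf A=\begin{pmatrix}\epsilon&-\epsilon\\-\epsilon_0&0\end{pmatrix}.
$$

The solution of this linear system is $O(\sqrt h)$, so it is the true solution once $h$ is small. Its propagator is $\exp(\mathrm i\varphi(t-\tau_k)\mathsf A)$, which returns to the identity at $\tau_{k+1}$. Every such interval therefore starts from $(w_0,w_k)=(\sqrt h/4,0)$.

The eigenvalues of $\mathsf A$ are real and differ by $2\nu=(\epsilon^2+4\epsilon\epsilon_0)^{1/2}\le2\sqrt\epsilon$. Since $\nu\Phi\le\epsilon^{1/2-1/p}\le1$,

$$
\sup_t|w_k(t)|\ge\epsilon_0\,\frac{\sin(\nu\Phi)}{\nu}\,\frac{\sqrt h}4\ge\frac{\Phi\sqrt h}{16}.
$$

Hence $\sum_{k=1}^K\epsilon\sup_t|w_k(t)|^p\ge16^{-p}Kh^{p/2}$.

The empirical frequencies converge almost surely, and the ODE solution depends continuously on them. Exchangeability and Fatou's lemma give (b). ∎

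### 3.4 Discussion and an open question

Further moments cannot improve the order $1/2$. For $dX=X\,dW$ with $X_0=1$, one has $\mathbb E|\Delta_1|^2=e-(1+h)^{1/h}\sim eh/2$.

The examples in Theorem 2.7 depend on $h$. In Section 3.1, only the initial law does. There one can give mass $2^{-k}h_k^{m/q}$ to the point $h_k^{-1/q}$, for a rapidly decreasing sequence $h_k$. For $m<p(1+q/2)$, this yields one fixed equation and one fixed law for which order $1/2$ fails.

We have not decided whether the term in $N$ can be removed from Theorem 2.6(ii) when $m_*\le m<p(1+\gamma)+2\gamma$. This range is empty when $p>2$ and $q\ge2p/(p-2)$.

## 4 Proofs of the moment bounds and convergence results

In Sections 4.1 and 4.2 we condition on the initial configuration, so that $X_0=x_0$ is deterministic. Put $a=1+\gamma$, and note that $q/2\le\gamma\le q$. Define the deterministic quantities

$$
S=1+\|x_0\|,\qquad P=\sqrt N\,S,\qquad R_i=S+|x_0^i|,\qquad \Lambda^2=\operatorname{av}_jR_j^{2q},
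$$

$$
U_i^2=R_i^{2a}\big(1+\operatorname{av}_{j\ne i}R_j^{2a}\big),\qquad
\bar U_i=\min\{U_i,R_i^{q+1}\},\qquad
\mathcal E^2=\min\{\operatorname{av}_iU_i^2,\ P^{2a}/N\}.
$$

The averaged error will be of size $\sqrt h\,\mathcal E$. The first term in its minimum serves for typical initial data, and the second for unusually large $S$. We shall use that

$$
S\le R_i\le2P,\qquad \operatorname{av}_iR_i^2\le4S^2,\qquad \operatorname{av}_iR_i^{q+2}\le\operatorname{av}_iR_i^{2a}\le C\mathcal E^2 . \tag{4.1}
$$

For a random variable $Z$ and a number $z$, we write $Z\preceq z$ if $\|Z\|_{L^r}\le C_rz$ for every $r\in[1,\infty)$. Here $C_r$ depends only on $r$, $T$ and the constants of Assumption 2.1. By the inequalities of Minkowski and Hölder, this relation is preserved under sums, time integrals, products and positive powers.

### 4.1 Properties of the scheme

Let $\mathcal R_i$ be the supremum of $1+|x^i|+\|x\|$ over all values $x$ taken by $X$, $\hat X$ and $Y$ up to time $T$. In particular, $\mathcal R_i\ge R_i$.

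**Lemma 4.1 (Conditional moments).** $\mathcal R_i\preceq R_i$.

*Proof.* Let $Ax=N^{-1/2}(x^j,\,x^i-x^j)_{j\le N}$ and $Q(x)=1+|Ax|^2$. Then $Q(x)$ is comparable to $(1+|x^i|+\|x\|)^2$, with absolute constants. By (2.1) and (2.2),

$$
\langle Ax,AV(x)\rangle\le\tfrac\zeta2|Ax|^2+L|Ax| .
$$

Let $B(t,x)$ be the vector of the $b(t,x^j,\mu^x)$, and let $\Sigma(t,x)$ be the block-diagonal diffusion matrix. Linear growth gives $|AB|^2+|A\Sigma|^2\le CQ$.

So $Q(X_t)$ has drift at most $CQ$, and quadratic variation of rate at most $CQ^2$. Localisation, the Burkholder–Davis–Gundy (BDG) inequality and Grönwall's lemma give $\sup_tQ(X_t)\preceq Q(x_0)$.

If $y=x+hV(y)$, apply $A$ and take the scalar product with $Ay$. This gives $(1-\zeta h/2)|Ay|\le|Ax|+Lh$. Since $\zeta h<1$, it follows that $Q(y)\le(1+Ch)Q(x)$. Expanding the square in the explicit step now gives

$$
Q(\hat X_{t_{n+1}})\le(1+Ch)Q(\hat X_{t_n})+\eta_n .
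$$

Here $\eta_n=Q(\hat X_{t_{n+1}})-\mathbb E[Q(\hat X_{t_{n+1}})\mid\mathcal F_{t_n}]$ satisfies $\|\eta_n\|_{L^r}\le C_r\sqrt h\,\|Q(\hat X_{t_n})\|_{L^r}$.

For $r\ge2$, the numbers $c_n=\|\max_{k\le n}Q(\hat X_{t_k})\|_{L^r}$ are finite by induction. Burkholder's inequality yields

$$
c_n^2\le CQ(x_0)^2+C_rh\sum_{k<n}c_k^2,
$$

and so $c_M\le C_rQ(x_0)$.

Between grid points, $\hat X_s$ is a convex combination of $\hat X_{t_n}$ and $Y_{t_n}$, plus $(s-t_n)B(t_n,Y_{t_n})$, plus an increment of the martingale part of $\hat X$. BDG bounds the supremum of $A$ applied to that martingale, which finishes the proof. ∎

For $g=f$ and $g=u(\cdot,\delta_0)$, define the dissipation

$$
D_g(z)=(1+\lambda+L)(1+|z|)^2-\langle z,g(z)\rangle,\qquad \lambda=\max\{L_f,L_u,0\}.
$$

We denote these two functions by $D_f$ and $D_u$. They satisfy $(1+|z|)^2\le D_g(z)\le C(1+|z|)^{q+2}$.

**Lemma 4.2 (Force and dissipation).** *For all $z$ and all $r\ge1$,*

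$$
r|g(z)|\le D_g(z)+Cr^{q+1}(r+|z|), \tag{4.2}
$$

$$
|g(z)|^2\le C(1+|z|)^{2\gamma}D_g(z). \tag{4.3}
$$

*Proof.* Assume $g(z)\neq0$, and apply the one-sided Lipschitz condition to $z$ and $y=-rg(z)/|g(z)|$. This gives

$$
\langle z,g(z)\rangle+r|g(z)|\le\lambda(|z|+r)^2+(|z|+r)|g(y)|.
$$

Since $|g(y)|\le Cr^{q+1}$, we obtain (4.2).

Now put $\varrho=1+|z|$ and choose $r$ with $r^{q+1}=D_g(z)/\varrho$. Then $\varrho^{1/(q+1)}\le r\le C\varrho$. By (4.2), $|g(z)|\le CD_g(z)/r$, so

$$
|g(z)|^2\le C\varrho\,r^{q-1}D_g(z).
$$

If $q\ge1$, the upper bound on $r$ gives $\varrho r^{q-1}\le C\varrho^q$. If $q\le1$, the lower bound gives $\varrho r^{q-1}\le\varrho^{2q/(q+1)}$. ∎

For a function $\phi$ on $(\mathbb R^d)^N$, write $\mathcal I[\phi(x)]=\int_0^T(\phi(X_s)+\phi(Y_s))\,ds$. Define the integrated squared forces

$$
w_{ij}^2=\mathcal I\big[|u(x^i,\mu^x)|^2+|f(x^i-x^j)|^2\big],\qquad
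J=\operatorname{av}_i\operatorname{av}_jw_{ij}^2,\qquad
J_i=\operatorname{av}_jw_{ij}^2\mathbf 1_{\{\mathcal R_j\le\mathcal R_i\}} .
$$

Polynomial growth alone gives

$$
w_{ij}\le C(\mathcal R_i+\mathcal R_j)^{q+1}. \tag{4.4}
$$

**Lemma 4.3 (Integrated forces).** $J\preceq\mathcal E^2$ *and* $J_i\preceq\bar U_i^2$.

*Proof.* Let $G_i=\mathcal R_i^2+\mathcal I[D_u(x^i)+\operatorname{av}_jD_f(x^i-x^j)]$. We have $|u(x^i,\mu^x)-u(x^i,\delta_0)|\le C\|x\|$, and $D_f$ is even. So (4.3) gives

$$
J_i\le C\mathcal R_i^{2\gamma}G_i,\qquad J\le C\operatorname{av}_i\mathcal R_i^{2\gamma}G_i . \tag{4.5}
$$

We claim that $-\mathcal I[\langle x^i,V_i(x)\rangle]$ is bounded above by a variable that is $\preceq R_i^2$. For the part along $X$, use Itô's formula for $|X^i|^2$, BDG and Lemma 4.1. For the part along $Y$, note that

$$
-2h\langle Y^i_{t_n},V_i(Y_{t_n})\rangle\le|\hat X^i_{t_n}|^2-|Y^i_{t_n}|^2 .
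$$

The sum over $n$ is at most $|x_0^i|^2+\sum_n(|\hat X^i_{t_{n+1}}|^2-|Y^i_{t_n}|^2)$. Each summand has the form

$$
2\langle Y^i_{t_n},hb+\sigma\,\delta W\rangle+|hb+\sigma\,\delta W|^2,
$$

where $\delta W$ is the Brownian increment and $|b|+|\sigma|\le C\mathcal R_i$. Burkholder's inequality and Lemma 4.1 prove the claim.

By the definition of $D_g$, there is therefore $H_i\preceq R_i^2$ such that

$$
G_i\le H_i+\operatorname{av}_{j\ne i}\mathcal I\big[\langle x^j,f(x^i-x^j)\rangle\big]. \tag{4.6}
$$

We use (4.6) in two ways. First, oddness gives

$$
\operatorname{av}_i\operatorname{av}_j\langle x^j,f(x^i-x^j)\rangle
=-\tfrac12\operatorname{av}_i\operatorname{av}_j\langle x^i-x^j,f(x^i-x^j)\rangle
\le\tfrac12\operatorname{av}_i\operatorname{av}_jD_f(x^i-x^j).
$$

Averaging (4.6) and absorbing this term yields $\operatorname{av}_iG_i\preceq S^2$. Also, $\max_i\mathcal R_i^2\le\sum_i\mathcal R_i^2\preceq P^2$. Hence $J\preceq P^{2\gamma}S^2=P^{2a}/N$.

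Second, (4.2) with $r=2\mathcal R_j$ gives, along $X$ and $Y$,

$$
\langle x^j,f(x^i-x^j)\rangle\le\tfrac12D_f(x^i-x^j)+C\mathcal R_j^{q+1}(\mathcal R_i+\mathcal R_j).
$$

Absorbing again, we get $G_i\preceq R_i^2(1+\operatorname{av}_{j\ne i}R_j^{2a})$. By (4.5), $J_i\preceq U_i^2$ and $J\preceq\operatorname{av}_iU_i^2$. Finally, (4.4) gives $J_i\preceq R_i^{2q+2}$. ∎

Put $\rho_s=Y_s-\hat X_s$, and define the local error

$$
\varepsilon_i=\int_0^T|\rho^i_s|^2ds+\sup_{t\le T}\Big|\int_0^t\langle\rho^i_s,V_i(X_s)-V_i(Y_s)\rangle\,ds\Big| .
$$

**Lemma 4.4 (Local error).** $\operatorname{av}_i\varepsilon_i\preceq h\,\mathcal E^2$ *and* $\varepsilon_i\preceq h\,(\bar U_i+R_i\Lambda+\mathcal E)^2$.

*Proof.* Throughout, $n$ is the index with $s\in[t_n,t_{n+1})$. Let $v_{ij}(x)=u(x^i,\mu^x)+f(x^i-x^j)$, so that $V_i=\operatorname{av}_jv_{ij}$. Minkowski's inequality gives

$$
\mathcal I[|V_i|^2]\le2(\operatorname{av}_jw_{ij})^2,\qquad \operatorname{av}_i\mathcal I[|V_i|^2]\le2J. \tag{4.7}
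$$

By Definition 2.3,

$$
\rho^i_s=(t_{n+1}-s)V_i(Y_s)-(s-t_n)b(t_n,Y^i_s,\mu^{Y_s})-Z_s,\qquad
Z_s=\sigma(t_n,Y^i_s,\mu^{Y_s})(W^i_s-W^i_{t_n}).
$$

We have $|Z_s|\preceq\sqrt hR_i$, and therefore $z_i:=(h^{-1}\int_0^T|Z_s|^2ds)^{1/2}\preceq R_i$. By Young's inequality,

$$
\varepsilon_i\le Ch\big(\mathcal I[|V_i|^2]+\mathcal R_i^2+z_i^2\big)+\sup_t\Big|\int_0^t\langle Z_s,V_i(X_s)-V_i(Y_s)\rangle ds\Big| .
$$

Put $\Pi_i=\operatorname{av}_j(R_i+R_j)^{q+2}$, and consider the deterministic set $\mathcal A=\{j:h(R_i+R_j)^q\le1\}$. We split

$$
V_i(X_s)-V_i(Y_s)=g_n+\operatorname{av}_{j\in\mathcal A}\big(v_{ij}(X_s)-v_{ij}(X_{t_n})\big)+\operatorname{av}_{j\notin\mathcal A}v_{ij}(X_s),
$$

where $g_n=\operatorname{av}_{j\in\mathcal A}v_{ij}(X_{t_n})-V_i(Y_{t_n})$.

*First term.* Since $g_n$ is $\mathcal F_{t_n}$-measurable, the integrals $\int_{t_n}^{t_{n+1}}\langle Z_s,g_n\rangle ds$ are martingale differences. They are bounded by

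$$
\eta_n=\int_{t_n}^{t_{n+1}}|Z_s||g_n|\,ds\preceq h^{3/2}\Pi_i.
$$

An incomplete last step contributes at most $(\sum_n\eta_n^2)^{1/2}$. By Burkholder's inequality, the whole contribution is $\preceq h\Pi_i$.

*Second term.* Write $X_s-X_{t_n}=\alpha_s+\beta_s$, with $\alpha_s=\int_{t_n}^sV(X_r)\,dr$. Then

$$
|\beta^j_s|\preceq\sqrt hR_j,\qquad \int_0^T|\alpha^j_s|^2ds\le h^2\,\mathcal I[|V_j|^2].
$$

Use the abbreviation $|x|_{ij}=|x^i|+|x^j|+\|x\|$. The local Lipschitz bounds and Young's inequality give

$$
|Z_s|\,|v_{ij}(X_s)-v_{ij}(X_{t_n})|\le
C(\mathcal R_i+\mathcal R_j)^q|Z_s||\beta_s|_{ij}
+Ch(\mathcal R_i+\mathcal R_j)^{2q}|Z_s|^2
+\frac Ch|\alpha_s|_{ij}^2 .
$$

For $j\in\mathcal A$, the first two summands are $\preceq h(R_i+R_j)^{q+2}$. After integration in $s$ and averaging in $j$, the last is at most $Ch(\mathcal I[|V_i|^2]+J)$.

*Third term.* By Cauchy–Schwarz, it contributes at most $\sqrt{2h}\,z_i\operatorname{av}_{j\notin\mathcal A}w_{ij}$. For $j\notin\mathcal A$, we have $1\le\sqrt h(R_i+R_j)^{q/2}$.

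Collecting the terms and using (4.7), we find $\Xi_i\preceq\Pi_i$ such that

$$
\varepsilon_i\le Ch\Big(\Xi_i+J+(\operatorname{av}_jw_{ij})^2+z_i\operatorname{av}_j(R_i+R_j)^{q/2}w_{ij}\Big). \tag{4.8}
$$

We also have

$$
z_i(R_i+R_j)^{q/2}w_{ij}\le z_i^2(R_i+R_j)^q+w_{ij}^2. \tag{4.9}
$$

Averaging (4.8) in $i$, and using (4.9), (4.1) and Lemma 4.3, gives the first assertion.

For the second assertion, split the averages according to whether $\mathcal R_j\le\mathcal R_i$. When $\mathcal R_j>\mathcal R_i$, we have $w_{ij}\le C\mathcal R_j^{q+1}$ and $R_i+R_j\le2\mathcal R_j$. By Cauchy–Schwarz, (4.1) and (4.9),

$$
\operatorname{av}_jw_{ij}\le J_i^{1/2}+C\operatorname{av}_j\mathcal R_j^{q+1}\preceq\bar U_i+S\Lambda,
$$

$$
z_i\operatorname{av}_j(R_i+R_j)^{q/2}w_{ij}\le z_i^2\operatorname{av}_j(R_i+R_j)^q+J_i+Cz_i\operatorname{av}_j\mathcal R_j^{q}\mathcal R_j^{1+q/2}\preceq\Pi_i+\bar U_i^2+R_i\Lambda\mathcal E .
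$$

Since $\Pi_i\le C(\bar U_i^2+\mathcal E^2)$, the assertion follows from (4.8). ∎

### 4.2 The error for a fixed initial configuration

We use a standard form of Grönwall's lemma.

**Lemma 4.5.** *Let $r\ge2$, and let $Z_t=\int_0^t\alpha_sds+\int_0^t\Gamma_sdW_s$ take values in a Euclidean space, with $\mathbb E\sup_t|Z_t|^r<\infty$. Let $H\ge0$ be any random variable. Suppose that, almost surely and for all $t$,*

$$
\max\Big\{\int_0^t\langle Z_s,\alpha_s\rangle ds,\ \int_0^t|\Gamma_s|^2ds\Big\}\le H+c\int_0^t|Z_s|^2ds .
$$

*Then $\mathbb E\sup_{t\le T}|Z_t|^r\le C(r,c,T)\,\mathbb EH^{r/2}$.*

*Proof.* Apply Itô's formula to $|Z|^2$, take the supremum up to $t$, and raise to the power $r/2$. By BDG and Young's inequality, the expected martingale term is at most

$$
\tfrac12\mathbb E\sup_{s\le t}|Z_s|^r+C\,\mathbb E\Big(\int_0^t|\Gamma_s|^2ds\Big)^{r/2}.
$$

Absorb the first summand and apply Grönwall's lemma. ∎

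Let $d_i=\|\sup_t|\Delta^i_t|\|_{L^p}$, computed for the fixed initial configuration. In the next result, the set $\mathcal T$ lets us treat up to two distant particles separately.

**Proposition 4.6.** *We have $\sup_t\|\Delta_t\|\preceq\sqrt h\,\mathcal E$. Moreover, let $\mathcal T$ be a deterministic set of at most two indices, and put $\Lambda_{\mathcal T}^2=\operatorname{av}_{j\notin\mathcal T}R_j^{2q}$. Then*

$$
d_i\le C\sqrt h\,\min\big\{\sqrt N\mathcal E,\ \bar U_i+R_i\Lambda+(R_i^q+\Lambda_{\mathcal T})\mathcal E\big\}+r_i, \tag{4.10}
$$

*where $r_i\ge0$ and $\sum_ir_i^p\le CN^{-p/2}\sum_{k\in\mathcal T}U_k^p$.*

*Proof.* We have $\Delta_s=(X_s-Y_s)+\rho_s$. In the equation for $\Delta^i$, the squared differences of the coefficients $b$ and $\sigma$ are at most

$$
C\big(h+|X^i_s-Y^i_s|^2+\|X_s-Y_s\|^2\big). \tag{4.11}
$$

*Step 1: the whole system.* By (2.2) and the definition of $\varepsilon_i$,

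$$
\int_0^t\operatorname{av}_i\langle\Delta^i_s,V_i(X_s)-V_i(Y_s)\rangle ds\le C\int_0^t\|\Delta_s\|^2ds+C\operatorname{av}_i\varepsilon_i .
$$

Apply Lemma 4.5 in the norm $\|\cdot\|$, with $H=C(h+\operatorname{av}_i\varepsilon_i)$. Lemma 4.4 gives the first assertion. It follows that $d_i\le C\sqrt{hN}\,\mathcal E$, and that

$$
\int_0^T\|X_s-Y_s\|^2ds\preceq h\,\mathcal E^2. \tag{4.12}
$$

*Step 2: one particle.* Let $x=X_s$ and $y=Y_s$. Write

$$
f(x^i-x^j)-f(y^i-y^j)=\big(f(x^i-x^j)-f(y^i-x^j)\big)+\big(f(y^i-x^j)-f(y^i-y^j)\big).
$$

The scalar product of the first bracket with $x^i-y^i$ is at most $L_f|x^i-y^i|^2$. The second bracket has modulus at most $C(\mathcal R_i+\mathcal R_j)^q|x^j-y^j|$. We use this splitting for every $j$, except when $j\in\mathcal T$ and $\mathcal R_i\le\mathcal R_j$. The term $u$ is split in the same way.

With $\mathcal K_i^2=\mathcal R_i^{2q}+\operatorname{av}_{j\notin\mathcal T}\mathcal R_j^{2q}$, Cauchy–Schwarz and Young's inequality give the pathwise bound

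$$
\begin{aligned}
\langle x^i-y^i,V_i(x)-V_i(y)\rangle\le{}&C|x^i-y^i|^2+C\mathcal K_i^2\|x-y\|^2\\
&+\frac C{N^2}\sum_{k\in\mathcal T}\big(|f(x^i-x^k)|^2+|f(y^i-y^k)|^2\big)\mathbf 1_{\{\mathcal R_i\le\mathcal R_k\}} .
\end{aligned} \tag{4.13}
$$

By (4.11) and (4.13), Lemma 4.5 applies to $\Delta^i$ with

$$
H=C\Big(h+\varepsilon_i+\mathcal K_i^2\int_0^T\|X_s-Y_s\|^2ds+N^{-2}\sum_{k\in\mathcal T}w_{ki}^2\mathbf 1_{\{\mathcal R_i\le\mathcal R_k\}}\Big).
$$

We have $\mathcal K_i\preceq R_i^q+\Lambda_{\mathcal T}$. Lemma 4.4 and (4.12) therefore give (4.10), with

$$
r_i=\frac CN\sum_{k\in\mathcal T}\big\|w_{ki}\mathbf 1_{\{\mathcal R_i\le\mathcal R_k\}}\big\|_{L^p}.
$$

Since $p\ge2$, we have $\sum_iw_{ki}^p\mathbf 1_{\{\mathcal R_i\le\mathcal R_k\}}\le(NJ_k)^{p/2}$. Lemma 4.3 gives the stated bound on $\sum_ir_i^p$. ∎

### 4.3 Proof of Theorems 2.4 and 2.5: the averaged error and the moment bounds

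We now let the initial configuration be random. Theorem 2.5 follows from Lemma 4.1, because Jensen's inequality gives $\mathbb ER_i^p\le C(1+\mathbb E|X^1_0|^p)$.

For the error bounds, put $\xi_j=1+|X_0^j|$ and define the exceptional event

$$
\Omega_0=\{\operatorname{av}_j\xi_j^2>\mathbb E\xi_1^2+2\}.
$$

We use Rosenthal's inequalities [10]. For independent random variables $Z_j$,

$$
\mathbb E\Big|\sum Z_j\Big|^r\le C_r\Big(\sum\mathbb E|Z_j|^r+\Big(\sum\mathbb EZ_j^2\Big)^{r/2}\Big)\qquad(\mathbb EZ_j=0,\ r\ge2),
$$

$$
\mathbb E\Big(\sum Z_j\Big)^r\le C_r\Big(\sum\mathbb EZ_j^r+\Big(\sum\mathbb EZ_j\Big)^r\Big)\qquad(Z_j\ge0,\ r\ge1).
$$

**Lemma 4.7.** *If $m>2$, then $\mathbb E[P^m\mathbf 1_{\Omega_0}]\le CN$.*

*Proof.* Put $s=m/2$, $\eta_j=\xi_j^2$, and

$$
F_1=\operatorname{av}_j\big(\eta_j\mathbf 1_{\{\eta_j\le N\}}-\mathbb E[\eta_j\mathbf 1_{\{\eta_j\le N\}}]\big),\qquad F_2=\operatorname{av}_j\eta_j\mathbf 1_{\{\eta_j>N\}}.
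$$

We have $S^2\le2\operatorname{av}_j\eta_j\le2(\mathbb E\eta_1+|F_1|+F_2)$. On $\Omega_0$, also $\max\{|F_1|,F_2\}\ge1$. Hence $S^m\mathbf 1_{\Omega_0}\le C(|F_1|^{2s}+F_2^s)$.

Since $\mathbb E\eta_1^s\le C$, Rosenthal's inequalities give

$$
\mathbb E|F_1|^{2s}\le C\big(N^{1-s}+N^{-s(\min(s,2)-1)}\big),\qquad
\mathbb EF_2^s\le C\big(N^{1-s}+N^{s(1-s)}\big).
$$

Both are at most $CN^{1-s}$. As $P^m=N^sS^m$, the lemma follows. ∎

Outside $\Omega_0$, we have $R_j\le C\xi_j$ and $\xi_j^2\le CN$. Set

$$
\theta_{jk}=(\xi_j\xi_k)^{2a}\ \ (j\ne k),\qquad \theta_{jj}=\xi_j^{2a},\qquad \Theta_j=\operatorname{av}_k\theta_{jk},\qquad \Theta=\operatorname{av}_j\Theta_j .
$$

Then $U_j^2\le C\Theta_j$ and $\mathcal E^2\le C\Theta$ outside $\Omega_0$. If $m\ge pa$, independence and Minkowski's inequality show that $\Theta_j$ and $\Theta$ are bounded in $L^{p/2}$.

On $\Omega_0$, we use $\mathcal E^p\le P^{pa}/N$ and Lemma 4.7. Together these give $\mathbb E\mathcal E^p\le C$. Proposition 4.6 now proves the first assertion of Theorem 2.4. The second follows by exchangeability. ∎

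### 4.4 Proof of Theorem 2.6: convergence in path space

By exchangeability, we must bound $\mathbb E\operatorname{av}_id_i^p$. In both parts $m\ge\max\{pq,pa\}$, so $\xi_j^{2q}$ and $\xi_j^{2a}$ belong to $L^{p/2}$.

*Step 1: terms common to both parts.* Let $\Theta^{(l)}$ be obtained from $\Theta$ by deleting all terms involving the index $l$. It is independent of $\xi_l$, and

$$
\Theta\le\Theta^{(l)}+2\Theta_l/N. \tag{4.14}
$$

Outside $\Omega_0$, we therefore have

$$
\bar U_i^2\le C\Theta_i,\qquad
R_i^2\Lambda^2\le C\big(\xi_i^2\operatorname{av}_{j\ne i}\xi_j^{2q}+\xi_i^{2q}\big),\qquad
\min\{N,R_i^{2q}\}\,\mathcal E^2\le C\big(\xi_i^{2q}\Theta^{(i)}+\Theta_i\big).
$$

By independence, the right-hand sides are bounded in $L^{p/2}$. Also $\operatorname{av}_ir_i^p\le CN^{-p/2}\operatorname{av}_kU_k^p$. Hence (4.10) gives

$$
\mathbb E\big[\mathbf 1_{\Omega_0^c}\operatorname{av}_id_i^p\big]\le Ch^{p/2}\Big(1+\mathbb E\big[\mathbf 1_{\Omega_0^c}\big(\min\{N,\Lambda_{\mathcal T}^2\}\,\Theta\big)^{p/2}\big]\Big)+CN^{-p/2}. \tag{4.15}
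$$

The last term is absent if $\mathcal T=\emptyset$. The set $\mathcal T$ may depend on the initial configuration.

*Step 2: part (ii).* Let $\mathcal T$ consist of the indices of the two largest $\xi_j$, with ties broken by index. If $N=1$, take $\mathcal T=\{1\}$. Outside $\Omega_0$, we have $\Lambda_{\mathcal T}^2\le C\operatorname{av}_{l\notin\{j,k\}}\xi_l^{2q}$ for every pair $j,k$. So

$$
\Lambda_{\mathcal T}^2\,\Theta\le C\operatorname{av}_j\operatorname{av}_k\operatorname{av}_{l\notin\{j,k\}}\theta_{jk}\,\xi_l^{2q}.
$$

Each product has independent factors, so the right-hand side is bounded in $L^{p/2}$. Thus (4.15) is at most $C(h^{p/2}+N^{-p/2})$.

On $\Omega_0$, Lemma 4.1 gives $d_i\le CR_i$, and (4.1) gives $\operatorname{av}_iR_i^p\le CP^p/N$. Since $P\ge\sqrt N$, Lemma 4.7 yields

$$
\mathbb E\big[\mathbf 1_{\Omega_0}\operatorname{av}_id_i^p\big]\le CN^{-(m-p)/2}\le CN^{-p\gamma/2}.
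$$

This proves (ii).

*Step 3: part (i), outside $\Omega_0$.* Take $\mathcal T=\emptyset$, and put $\chi_l=\min\{1,\xi_l^{2q}/N^2\}\,\xi_l^{2a}$. We have $\min\{N,\Lambda^2\}\le C\sum_l\min\{N,\xi_l^{2q}/N\}$. Together with (4.14), this gives

$$
\min\{N,\Lambda^2\}\,\Theta\le C\Big(\operatorname{av}_l\xi_l^{2q}\Theta^{(l)}+\sum_l\chi_l+\operatorname{av}_k\xi_k^{2a}\sum_{l\ne k}\chi_l\Big). \tag{4.16}
$$

For $1\le s\le p/2$, we have $\chi_l^s\le\xi_l^{q+2as}/N$. Since $m\ge pa+2\gamma\ge pa+q$, it follows that $\mathbb E\chi_l^s\le C/N$. By Rosenthal's inequality, $\sum_l\chi_l$ is bounded in $L^{p/2}$. By independence, so is the right-hand side of (4.16). Hence (4.15) is at most $Ch^{p/2}$.

*Step 4: part (i), on $\Omega_0$.* We have $\mathcal E\le P^a/\sqrt N$ and $\bar U_i+R_i\Lambda\le CR_iP^q$. So (4.10) gives

$$
d_i\le C\sqrt h\,P^a\min\Big\{1,\ R_iP^{q-a}+\frac{R_i^q+\Lambda}{\sqrt N}\Big\}.
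$$

Let $\tau=2\gamma/q=2/(1+\min(q,1))$, which lies in $[1,2]$. For $y,z\ge0$, we have $\min\{1,y+z\}^p\le C(y^2+z^\tau)$. By (4.1),

$$
\sum_iR_i^2P^{2q-2a}\le4P^{2q-2\gamma}\le4P^{2\gamma}.
$$

Also $\Lambda\le CP^qN^{-\min(q,1)/2}$, by (4.1) and, when $q<1$, Jensen's inequality. Therefore

$$
\sum_i\Big(\frac{R_i^q+\Lambda}{\sqrt N}\Big)^\tau\le CN\Big(\frac\Lambda{\sqrt N}\Big)^\tau\le CP^{2\gamma}.
$$

It follows that $\operatorname{av}_id_i^p\le Ch^{p/2}P^{pa+2\gamma}/N$. Since $m\ge pa+2\gamma$, Lemma 4.7 bounds its expectation on $\Omega_0$ by $Ch^{p/2}$. This proves (i). ∎

## Appendix A. Propagation of chaos in path space: proof of Corollary 2.8

Since $\gamma\le q$, the condition $m\ge p(2q+1)$ implies that of Theorem 2.6(i). It remains to compare $X$ with $\bar X=(\bar X^1,\dots,\bar X^N)$. Let $r=m/(q+1)\ge2$, and let $\epsilon_N$ be the sum of the last two terms in the corollary.

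The process $\bar X$ solves (1.1) with an additional drift $\alpha^i_t$ and an additional diffusion $\Gamma^i_t$. These satisfy

$$
|\alpha^i_t|+|\Gamma^i_t|\le CW_2(\bar\mu^N_t,\mu_t)+\Big|\operatorname{av}_j\big(f(\bar X^i_t-\bar X^j_t)-(f*\mu_t)(\bar X^i_t)\big)\Big| .
$$

The Wasserstein term is absent if $u,b,\sigma$ do not depend on the measure. The terms of the average are bounded in $L^r$. Given $\bar X^i_t$, those with $j\ne i$ are independent and centred. The Marcinkiewicz–Zygmund inequality therefore gives $\||\alpha^i_t|+|\Gamma^i_t|\|_{L^r}\le C\epsilon_N$.

By (2.2) and Lemma 4.5,

$$
\Big\|\sup_t\|\bar X_t-X_t\|\Big\|_{L^r}\le C\epsilon_N .
$$

Now use (4.13) with $\mathcal T=\emptyset$, $x=\bar X_t$ and $y=X_t$, enlarging each $\mathcal R_j$ to include the path of $\bar X$. By the moment bounds for $X$ and $\bar X$, the variable $\mathcal K_i$ is bounded in $L^{m/q}$. Lemma 4.5 applies to $\bar X^i-X^i$ with

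$$
H=C\mathcal K_i^2\sup_t\|\bar X_t-X_t\|^2+C\int_0^T\big(|\alpha^i_t|^2+|\Gamma^i_t|^2\big)dt .
$$

Since $q/m+1/r\le1/p$, Hölder's inequality gives $\|\sup_t|\bar X^i_t-X^i_t|\|_{L^p}\le C\epsilon_N$. ∎
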